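\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\NP}{\mathfrak{NP}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\title{Sharp estimates for the Bourgain $\ell_p$ and $c_0$ indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a coloring theorem for choices of signs on well-founded trees and deduce that the Bourgain $\ell_1$ index of a direct sum is the maximum of the indices of the summands. We obtain the same formula for the $c_0$ index. For $1<p<\infty$ the formula fails. We sharpen Causey's product estimate for a subspace and a quotient, and we show that the smaller of the two products is the best possible bound for a direct sum when both indices have infinite successor exponents. In these cases this is the optimal answer to a question of Dodos. We also show, for every $p$, that isomorphic $\ell_p$ trees of order $\omega^2$ yield almost isometric ones of the same order. This settles the order left open in Causey's answer to a question of Judd and Odell.
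\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Banach space can contain $\ell_p$ or $c_0$ in many senses, ranging from finite representability to isomorphic embedding. The Bourgain index $I_p(X)$ \cite{Bo}, where $p=\infty$ stands for $c_0$, grades these by the orders of the trees in $X$ whose branches are uniformly equivalent to $\ell_p^n$ bases. For infinite dimensional $X$ it is either $\infty$ or a power of $\omega$. At order $\omega$, isomorphic structure can be made almost isometric, by theorems of James \cite{J1} and Krivine \cite{K}. Judd and Odell \cite{JO} extended James's theorem to countable orders. They observed that the distortion theorem of Odell and Schlumprecht \cite{OS} prevents such an extension for $1<p<\infty$, and asked how far one can go. Causey \cite{C1} showed that even a space isomorphic to $\ell_p$ need not have almost isometric trees of order $\omega^3$. In his notation, $1\le M_1(p)\le 2$, so the order $\omega^2$ remained undecided. It was also the one countable order left open in his sharp results for $\ell_1$ and $c_0$.

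A second question concerns sums. Dodos \cite{D} proved that, for separable spaces with countable indices, $I_p(X\oplus Y)$ has a countable bound depending only on $I_p(X)$ and $I_p(Y)$, and he asked for an explicit one. Causey \cite[Theorem 8.1]{C1} answered with the estimate
\begin{equation}\label{old}
I_p(X)\le I_p(X/Y)\,I_p(Y).
\end{equation}
The strongest later results on sums that we know are those of Beanland, Causey, Freeman, and Wallis \cite{BCFW}. They extended the product estimate to sums of operators, and for $p=\infty$ they replaced the product by $\omega$ times the maximum. They deduced that the class $\NP_p^\xi$ of operators of index at most $\omega^\xi$ is an ideal when $p=1$ and $\xi$ is a power of $\omega$, and when $p=\infty$ and $\xi$ is infinite. Negative results are known for related notions. Odell and Teixeira \cite{OT} found two $\mathcal{S}_1$-strictly singular operators whose sum is not $\mathcal{S}_1$-strictly singular, and Causey \cite{C2} showed that the Szlenk index of a space can exceed those of a subspace and the quotient. We know of no earlier example of infinite dimensional spaces with $I_p(X\oplus Y)>\max\{I_p(X),I_p(Y)\}$.

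We improve the answers to both questions. For the first, we prove that $I_p(X)>\omega^2$ always gives almost isometric trees of order $\omega^2$, so that $M_1(p)=2$ (Theorem \ref{reduction}). For the second, we prove that
\[
I_p(X\oplus Y)=\max\{I_p(X),I_p(Y)\}\qquad (p=1,\infty)
\]
for infinite dimensional spaces, and that $\NP_1^\xi$ and $\NP_\infty^\xi$ are ideals for every $\xi\ge1$ (Theorem \ref{max}). For every $p$, we remove a factor $\omega$ from the left of $I_p(Y)$ in \eqref{old} (Theorem \ref{three}). Finally, let $1<p<\infty$, and let $\omega^{\Psi_p(\alpha,\beta)}$ be the best bound for $I_p(X\oplus Y)$ given that $I_p(X)\le\omega^\alpha$ and $I_p(Y)\le\omega^\beta$. We show that
\[
\Psi_p(\alpha,\beta)=\min\{\alpha+\beta,\beta+\alpha\}
\]
for all infinite $\alpha,\beta$ not of the form $\omega^\eta m$ with $m\in\nn$, and in particular for all infinite successors (Corollary \ref{dodos}). Our description of $\Psi_p$ is not complete. We do not determine it at all of the excluded ordinals, and for finite $\alpha,\beta\ge3$ we show only that it equals $\alpha+\beta-2$ or $\alpha+\beta-1$.

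Section 2 fixes our conventions on trees, and Section 3 contains the two combinatorial lemmas on which the results on sums depend. The indices are defined in Section 4. Section 5 treats constant reduction. In Section 6 we prove the formula for $\ell_1$ and $c_0$, in Section 7 the subspace and quotient estimate, and in Section 8 we build the examples for $1<p<\infty$.

\section{Trees, chains, and order}

By a \emph{tree} we mean a partially ordered set $T$ which has no infinite linearly ordered subset and in which each set $[t]=\{s:s\le t\}$ is linearly ordered. No root is required, and every subset of a tree is a tree. We write $T_{>t}=\{s:s>t\}$ and put
\[
\rk(t)=\sup\{\rk(s)+1:s>t\},\qquad o(T)=\sup\{\rk(t)+1:t\in T\}.
\]
Then $o(T_{>t})=\rk(t)$. If $o(T)\ge\zeta+\xi$, the set $\{t:\zeta\le\rk(t)<\zeta+\xi\}$ has order $\xi$. A \emph{chain} is a linearly ordered subset, possibly empty. We write $c<c'$ if $s<t$ for all $s\in c$ and $t\in c'$.

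\subsection{Selections}
Let $U_\xi$ be the tree of non-empty sequences $u=((\nu_1,d_1),\ldots,(\nu_m,d_m))$ with $\xi>\nu_1>\cdots>\nu_m$ and $d_i\in\nn=\{1,2,\ldots\}$, ordered by extension. Put
\[
\nu(u)=\nu_m,\qquad d(u)=d_m,\qquad \theta_u=2^{-m}/d_m.
\]
Let $\widehat U_\xi=\{(u,j):u\in U_\xi,\ 1\le j\le d(u)\}$, where $(u,j)<(v,i)$ if $u<v$, or if $u=v$ and $j<i$. By induction, $\rk(u)=\nu(u)$ and $\rk(u,j)=\omega\nu(u)+(d(u)-j)$. Hence $o(U_\xi)=\xi$ and $o(\widehat U_\xi)=\omega\xi$. Note that
\begin{equation}\label{weights}
\sum_{(u,j)\in c}\theta_u<1\quad\text{for every chain }c\subset\widehat U_\xi.
\end{equation}

Suppose that $\zeta>0$ and $o(T)\ge\zeta\xi$. For $\nu<\xi$, the \emph{layer} $\{t:\zeta\nu\le\rk(t)<\zeta(\nu+1)\}$ has order $\zeta$. So does its intersection with $T_{>s}$, whenever $s$ lies in a layer with a larger number. We can therefore choose non-empty chains $(c_u)_{u\in U_\xi}$, by recursion on the length of $u$, taking $c_u$ at will from the part of layer $\nu(u)$ which lies above all $c_v$ with $v<u$. We call this part, which has order $\zeta$, the \emph{available set}, and we call the procedure a \emph{selection of height $\zeta$}. When $\xi=k$ is finite, we use the same words for the choice of a single sequence $c_1<\cdots<c_k$ from layers $k-1,\ldots,0$.

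\subsection{Families of chains}
A \emph{family} on $T$ is a non-empty set $\cF$ of chains which is closed under taking subsets. For $c\in\cF$ let
\[
\rho_\cF(c)=\sup\{\rho_\cF(c\cup\{t\})+1: c<\{t\},\ c\cup\{t\}\in\cF\}.
\]
The \emph{rank} of $\cF$ is $\rho(\cF)=\rho_\cF(\varnothing)$. It is the order of the tree $\cF\setminus\{\varnothing\}$ under end extension. Each of the following facts is an immediate induction on ranks.

\begin{proposition}\label{ranks}
\begin{enumerate}[(i)]
\item The family of all chains of $T$ has rank $o(T)$. The rank of a finite union of families is the maximum of their ranks.
\item If $c'\subset c\in\cF$, then $\rho_\cF(c')\ge\rho_\cF(c)$.
\item Let $c\in\cF$ and let $\cG$ be a family. If $c<e$, $c\cup e\in\cF$, and $\rho_\cF(c\cup e)\ge\zeta$ for every $e\in\cG$, then $\rho_\cF(c)\ge\zeta+\rho(\cG)$.
\end{enumerate}
\end{proposition}

We also use the Hessenberg sum of ordinals. It is strictly increasing in each variable, and the ordinals below $\omega^\xi$ are closed under it.

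\section{Coloring lemmas}

\subsection{Averages}
The first lemma is a transfinite form of Pt\'ak's lemma \cite{P}. Its proof follows the idea of the repeated averages of \cite{AMT}.

\begin{lemma}\label{ptak}
Let $\cF$ be a family on $T$ with $\rho(\cF)<\omega^\xi\le o(T)$, and let $\ee>0$. There is a probability measure $P$, supported on a chain of $T$, such that $P(F)\le\ee$ for all $F\in\cF$.
\end{lemma}

\begin{proof}
We use induction on $\xi$. If $\xi=0$, then $\cF=\{\varnothing\}$ and any point mass will do. Otherwise $\rho(\cF)<\kappa m$ for some $m\in\nn$ and some $\kappa=\omega^\zeta$ with $\zeta<\xi$. For $F\in\cF$, define $h(F)\in\{0,\ldots,m-1\}$ by $\kappa h(F)\le\rho_\cF(F)<\kappa(h(F)+1)$. Fix $k\ge2m/\ee$. By a selection of height $\kappa$ we choose $c_1<\cdots<c_k$, together with probabilities $P_l$ on $c_l$.

Let $S$ be the available set at step $l$. For each of the finitely many $E\in\cF$ contained in $c_1\cup\cdots\cup c_{l-1}$, let
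\[
\cG_E=\{e\subset S:E\cup e\in\cF,\ h(E\cup e)=h(E)\}.
\]
By Proposition \ref{ranks}, each $\cG_E$ is a family of rank less than $\kappa$, and so is their union. The inductive hypothesis gives a probability $P_l$ on a chain $c_l\subset S$ which is at most $\ee/2$ on each member of this union.

Let $F\in\cF$. The integers $h(F\cap(c_1\cup\cdots\cup c_l))$, $0\le l\le k$, do not increase, and they drop at each $l$ with $P_l(F)>\ee/2$. So there are fewer than $m$ such $l$, and $P=k^{-1}\sum_lP_l$ satisfies $P(F)\le m/k+\ee/2\le\ee$.
\end{proof}

Applying the lemma to the family of monochromatic chains, we recover the following fact from \cite[Section 3]{C1}.

\begin{corollary}\label{pigeon}
If a tree of order at least $\omega^\xi$ is divided into finitely many sets, one of them has order at least $\omega^\xi$.
\end{corollary}

\subsection{Colorings which depend on signs}
In the sum estimates of \cite{C1}, the color of a node may depend on a maximal node above it. We let it depend also on a choice of signs along the whole branch.

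A \emph{signed coloring} of $T$ consists of finite sets $\Sigma,\Gamma$ and, for each maximal $s\in T$ and each $\sigma\in\{\pm1\}^{[s]}$, a \emph{word} $w_{s,\sigma}\in\Sigma^{[s]}$ and a \emph{tag} $g_{s,\sigma}\in\Gamma$. A \emph{pair} is a function $a:\{\pm1\}\to\Sigma$. Given $\gamma\in\Gamma$ and pairs $a_1,\ldots,a_k$, let $\cH(\gamma;a_1,\ldots,a_k)$ be the set of tuples $(c_1,\ldots,c_k)$ of chains, with $c_i<c_j$ for $i<j$, which have a \emph{witness}. A witness is a maximal node $s$ such that $c=\bigcup_lc_l\subset[s]$ and every $\delta\in\{\pm1\}^c$ extends to some $\sigma\in\{\pm1\}^{[s]}$ with
\[
g_{s,\sigma}=\gamma\qquad\text{and}\qquad w_{s,\sigma}(t)=a_l(\delta(t))\quad(1\le l\le k,\ t\in c_l).
\]
For $k=1$, the set $\cH(\gamma;a)$ is a family unless it is empty.

\begin{lemma}\label{signs}
Let $\xi\ge1$ and $o(T)\ge\omega^\xi$. For every signed coloring of $T$, there are $\gamma$ and $a$ such that $\cH(\gamma;a)$ is a family of rank at least $\omega^\xi$.
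\end{lemma}

The case $\xi=1$ is a known splitting property of Rosenthal's independent pairs of sets \cite{R2}; see Kerr and Li \cite{KL}. We prove it by the alternation argument familiar from model theory. The new point is that no order is lost at the higher ordinals.

\begin{proof}
We use induction on $\xi$, for all trees and signed colorings at once. There are finitely many choices of $(\gamma,a)$, so it suffices to show that every ordinal below $\omega^\xi$ is at most the rank of some $\cH(\gamma;a)$. This disposes of limit $\xi$.

\emph{The case $\xi=1$.} Fix $N\in\nn$, put $M=2N|\Sigma|^2$, and take a maximal $s$ with $[s]$ very long. For each $J=\{j_1<\cdots<j_M\}\subset[s]$, choose $\sigma_J\in\{\pm1\}^{[s]}$ with $\sigma_J(j_i)=(-1)^i$, and give $J$ the color $(g_{s,\sigma_J},(w_{s,\sigma_J}(j_i))_{i\le M})$. By Ramsey's theorem, there is $H\subset[s]$ with $(N+1)(M+1)$ elements, all of whose $M$-element subsets have the same color $(\gamma,(e_i)_{i\le M})$. By the choice of $M$, there are a pair $a$ and $i_1<\cdots<i_N\le M/2$ such that $e_{2i_l}=a(1)$ and $e_{2i_l-1}=a(-1)$ for all $l$.

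Choose $t_1<\cdots<t_N$ in $H$, leaving at least $M$ members of $H$ before $t_1$, after $t_N$, and in each gap. Given signs $\delta(t_l)$, there is an $M$-element set $J\subset H$ in which $t_l$ has position $2i_l$ if $\delta(t_l)=1$, and position $2i_l-1$ otherwise. Then $\sigma_J$ is the required extension of $\delta$. So $\{t_1,\ldots,t_N\}\in\cH(\gamma;a)$, and this family has rank at least $N$.

\emph{The case $\xi=\zeta+1$ with $\zeta\ge1$.} Put $\kappa=\omega^\zeta$. Call a set of chains \emph{large} if it contains a family of rank at least $\kappa$. For $k\ge2$, call a set $\cH$ of $k$-tuples large if the set of $c_1$ for which $\{(c_2,\ldots,c_k):(c_1,\ldots,c_k)\in\cH\}$ is large is itself large. We claim that, for every signed coloring of every tree $T$ with $o(T)\ge\kappa k$, some $\cH(\gamma;a_1,\ldots,a_k)$ is large.

For $k=1$ this is the lemma for $\zeta$. Let $k\ge2$, assume the claim for $k-1$, and put $T_1=\{t:\rk(t)\ge\kappa(k-1)\}$. This set is downward closed and has order at least $\kappa$. Fix $s$ maximal in $T_1$ and let $D=\{\pm1\}^{[s]}$. We color $T_{>s}$ so as to record the outcome for every $\sigma\in D$. That is, to a maximal $s'>s$ and signs $\tau$ on $[s']\setminus[s]$, we assign the word and the tag
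\[
t\mapsto\bigl(w_{s',\sigma\cup\tau}(t)\bigr)_{\sigma\in D},\qquad
\bigl(g_{s',\sigma\cup\tau},\ w_{s',\sigma\cup\tau}|_{[s]}\bigr)_{\sigma\in D}.
\]
The claim for $k-1$ gives a tag $(\gamma^{s,\sigma},w^{s,\sigma})_{\sigma\in D}$ and pairs $(a_l^{s,\sigma})_{\sigma\in D}$, $2\le l\le k$, for which the corresponding set $\cH_s$ of $(k-1)$-tuples is large.

Now color $T_1$ by giving $(s,\sigma)$ the word $w^{s,\sigma}$ and the tag $(\gamma^{s,\sigma},a_2^{s,\sigma},\ldots,a_k^{s,\sigma})$. These tags lie in a finite set which does not depend on $s$. The lemma for $\zeta$ gives a tag $(\gamma,a_2,\ldots,a_k)$ and a pair $a_1$ whose family $\cG$ has rank at least $\kappa$.

Let $c_1\in\cG$ have witness $s$, and let $(c_2,\ldots,c_k)\in\cH_s$ have witness $s'$. Given signs $\delta$ on $\bigcup_lc_l$, let $\sigma$ be the extension of $\delta|_{c_1}$ provided by $s$, and let $\tau$ be the extension of the rest of $\delta$ provided by $s'$. Reading coordinate $\sigma$ of the word and the tag of $(s',\tau)$, we find that $g_{s',\sigma\cup\tau}=\gamma$ and $w_{s',\sigma\cup\tau}(t)=a_l(\delta(t))$ for $t\in c_l$ and all $l$. So $(c_1,\ldots,c_k)\in\cH(\gamma;a_1,\ldots,a_k)$, which proves the claim.

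Finally, let $o(T)\ge\kappa\omega$ and $m\in\nn$. Apply the claim with $k=m|\Sigma|^2$ to obtain a large $\cH=\cH(\gamma;a_1,\ldots,a_k)$. For some pair $a$, the set $L=\{l:a_l=a\}$ has at least $m$ elements. Put $\cF=\cH(\gamma;a)$, so that $\bigcup_{l\in L}c_l\in\cF$ for each tuple in $\cH$. By downward induction on $j$ and Proposition \ref{ranks}(iii),
\[
\rho_\cF\Bigl(\bigcup_{l\in L,\ l\le j}c_l\Bigr)\ge\kappa\,|L\cap(j,k]|
\]
whenever the section of $\cH$ at $(c_1,\ldots,c_j)$ is large, or $j=k$ and the tuple lies in $\cH$. Taking $j=0$ gives $\rho(\cF)\ge\kappa m$.
\end{proof}

\section{Structures in Banach spaces}

All Banach spaces are real, and finite direct sums carry the maximum norm unless another norm is indicated. Fix $1\le p\le\infty$ and let $(x_t)_{t\in T}\subset X$. A \emph{$p$-vector} of a set $S\subset T$ is a vector $\sum_{t\in c}a_tx_t$, where $c\subset S$ is a chain and $\|(a_t)\|_p=1$. A \emph{blocking} of $(x_t)$ is a collection $(y_u)_{u\in U}$, indexed by a tree, such that $y_u$ is a $p$-vector of a chain $c_u$ and $c_u<c_v$ whenever $u<v$. Every $p$-vector of a blocking is a $p$-vector of the original collection.

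Let $A:X\to W$ be an operator and $K\ge1$. We call $(x_t)_{t\in T}$ a \emph{$K$-$\ell_p$ tree for $A$} if each of its $p$-vectors $x$ satisfies $\|x\|\le1$ and $\|Ax\|\ge1/K$. Let $I_p(A,K)$ be the least $\xi$ such that no such tree has order at least $\xi$, or $\infty$ if there is no such $\xi$. Put $I_p(A)=\sup_KI_p(A,K)$. When $A$ is the identity, we speak of $K$-$\ell_p$ trees in $X$ and write $I_p(X,K)$ and $I_p(X)$. By \cite[Proposition 2.3]{C1}, these are the indices of \cite{C1}, and $I_p(A)$ is the index $\mathbf{NP}_p(A)$ of \cite{BCFW}. We let $\NP_p^\xi$ be the class of operators with $I_p(A)\le\omega^\xi$.

Taking incomparable unions of trees shows that $I_p(A,K)$ is never a limit ordinal. Thus, for $\xi\ge1$,
\begin{equation}\label{strict}
I_p(A,K)\le\omega^\xi\quad\text{implies}\quad I_p(A,K)<\omega^\xi.
\end{equation}
We use the following facts from \cite[Proposition 4.1]{C1} and \cite[Section 3]{BCFW}. An operator of finite rank has finite index. Any other operator has index $\infty$ or $\omega^\xi$ for some $\xi\ge1$. Each class $\NP_p^\xi$ is norm closed and stable under composition with bounded operators. So for $\xi\ge1$, it is a closed operator ideal exactly when it is closed under sums.

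\section{Constant reduction at order $\omega^2$}

Following \cite{C1}, let $\phi_{p,1}(\xi)$ be the least $\zeta$, if there is one, such that $I_p(X)>\omega^\zeta$ implies $I_p(X,K)>\omega^\xi$ for all $K>1$. For $1<p<\infty$, let $M_1(p)$ be the supremum of those $\xi$ for which $\phi_{p,1}(\xi)$ exists.

\begin{theorem}\label{reduction}
Let $1\le p\le\infty$.
\begin{enumerate}[(i)]
\item If $I_p(X)>\omega^2$, then $I_p(X,C)>\omega^2$ for every $C>1$.
\item $\NP_p^2$ is a closed operator ideal.
\end{enumerate}
\end{theorem}

\begin{corollary}
We have $\phi_{p,1}(2)=2$ for $1\le p\le\infty$, and $M_1(p)=2$ for $1<p<\infty$.
\end{corollary}

Indeed, $M_1(p)\le2$ by \cite[Theorem 7.2]{C1}. Also $\phi_{p,1}(2)>1$, because $(\bigoplus_n\ell_p^n)_{\ell_s}$ has index $\omega^2$ when $1<s<\infty$ and $s\ne p$ \cite[Section 4]{C1}.

The block version of Theorem \ref{reduction}(i) is false for every $p$ \cite[Sections 6 and 7]{C1}. Our vectors will accordingly have interlaced supports. We need the Second Stabilization Principle of Odell, Rosenthal, and Schlumprecht, which we state for $\ell_p^m$.

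\begin{theorem}[\cite{ORS}]\label{ors}
Let $1\le p\le\infty$. Given $L,\ee>0$ and $n\in\nn$, there is $m\in\nn$ with the following property. For every $L$-Lipschitz $f:\ell_p^m\to\rr$, there is a normalized block sequence of length $n$ such that $f$ oscillates by less than $\ee$ on the unit sphere of its span.
\end{theorem}

Such a block sequence is isometrically equivalent to the basis of $\ell_p^n$. By iteration, the theorem therefore applies to any prescribed finite number of functions at once.

A \emph{$k$-array} in $X$ is a collection of operators $S_\bn:\ell_p^{n_j}\to X$, indexed by all $\bn=(n_1,\ldots,n_j)\in\nn^j$ with $1\le j\le k$. For $\bn\in\nn^k$, put
\[
G_\bn=(\ell_p^{n_1}\oplus\cdots\oplus\ell_p^{n_k})_{\ell_p},\qquad
\widehat S_\bn:G_\bn\to X,\qquad \widehat S_\bn(v_1,\ldots,v_k)=\sum_{j=1}^kS_{\bn|j}v_j.
\]
Then $I_p(A,K)>\omega k$ if and only if there is a $k$-array with $\|\widehat S_\bn v\|\le\|v\|\le K\|A\widehat S_\bn v\|$ for all $\bn$ and $v$. In one direction, use a selection of height $\omega$, taking a chain of length $n_j$ at step $j$. In the other, the images of the unit vectors form a tree of order $\omega k$.

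A \emph{refinement} consists of a map $\pi$ of $\bigcup_{j\le k}\nn^j$ into itself which preserves lengths and initial segments, together with linear isometries $J_\bn:\ell_p^{n_j}\to\ell_p^{\pi(\bn)_j}$ for $\bn\in\nn^j$. It turns an array $(S_\bn)$ into the array $(S_{\pi(\bn)}J_\bn)$. The next lemma adapts \cite[Theorem 6]{ORS} and its proof from sequences to trees. Products of metric spaces carry the sum metric.

\begin{lemma}\label{radial}
Let $M$ be a compact metric space, and let $f_\bn:M\times\prod_{j\le k}B_{\ell_p^{n_j}}\to[0,R]$, $\bn\in\nn^k$, be $1$-Lipschitz. For $\ee>0$, there are a refinement and a $1$-Lipschitz $g:M\times[0,1]^k\to[0,R]$ such that, for all $\bn$, $z$, and $v_1,\ldots,v_k$,
\[
\bigl|f_{\pi(\bn)}(z,J_{\bn|1}v_1,\ldots,J_{\bn|k}v_k)-g(z,\|v_1\|,\ldots,\|v_k\|)\bigr|\le\ee.
\]
\end{lemma}

\begin{proof}
Let $k=1$, and take a finite $\ee/4$-net $\{(z_i,r_i)\}$ of $M\times[0,1]$. The functions $v\mapsto f_m(z_i,r_iv)$ extend to $1$-Lipschitz functions on $\ell_p^m$. For each $n$, Theorem \ref{ors} gives $m(n)$ and an isometry $J'_n:\ell_p^n\to\ell_p^{m(n)}$ such that, for $m=m(n)$, they all oscillate by less than $\ee/4$ on the image of the sphere. Put $g_n(z,r)=f_{m(n)}(z,rJ'_ne_1)$. Then $g_n$ is $1$-Lipschitz and
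\[
|f_{m(n)}(z,J'_nv)-g_n(z,\|v\|)|\le3\ee/4.
\]
By the Arzel\`a--Ascoli theorem, there is an infinite $D\subset\nn$ such that the $g_n$, $n\in D$, are within $\ee/4$ of each other. Let $g$ be one of them. For each $n$, choose $n'\ge n$ in $D$, and put $\pi(n)=m(n')$ and $J_n=J'_{n'}|_{\ell_p^n}$.

Let $k>1$. For each fixed first coordinate $m$, apply the case $k-1$ with parameter space $M\times B_{\ell_p^m}$ and error $\ee/2$. This gives a refinement $(\pi^m,J^m)$ and a function $g^m$. Apply the case $k=1$ to $(g^m)_{m\in\nn}$, with parameter space $M\times[0,1]^{k-1}$ and error $\ee/2$, to get $(\pi^0,J^0)$ and $g$. The required refinement acts by $(\pi^0,J^0)$ on the first coordinate $n_1$, and by $(\pi^m,J^m)$ with $m=\pi^0(n_1)$ on the others.
\end{proof}

\begin{proposition}\label{stable}
For $m\in\nn$ and $\ee>0$, there is $k\in\nn$ with the following property. Let $(S_\bn)$ be a $k$-array in $X$ with all $\|\widehat S_\bn\|\le1$, and let $A_1,A_2$ be operators on $X$ of norm at most $1$. Then there are an $m$-array $(R_\bn)$ and numbers $\lambda_1,\lambda_2$ such that each $\widehat R_\bn$ is an isometric embedding followed by some $\widehat S_{\bn'}$, and
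\[
\bigl|\,\|A_i\widehat R_\bn v\|-\lambda_i\bigr|\le\ee\qquad(i=1,2,\ \bn\in\nn^m,\ \|v\|=1).
\]
\end{proposition}

\begin{proof}
Let $k$ be given by Theorem \ref{ors} for two $1$-Lipschitz functions, length $m$, and error $\ee/3$. Apply Lemma \ref{radial}, with error $\ee/3$, to $f_\bn(i,v)=\|A_i\widehat S_\bn v\|$, where the two points of $M=\{1,2\}$ are at distance $k$. Replace the array by its refinement. Since $G_{(1,\ldots,1)}=\ell_p^k$, the formula $h_i(b)=\|A_i\widehat S_{(1,\ldots,1)}b\|$ defines $1$-Lipschitz functions on $\ell_p^k$, and
\begin{equation}\label{profile}
\bigl|\,\|A_i\widehat S_\bn v\|-h_i(b)\bigr|\le2\ee/3\quad\text{whenever }\|v_j\|=|b_j|\le1\text{ for all }j.
\end{equation}
Choose a normalized block sequence $b^1,\ldots,b^m$ in $\ell_p^k$ such that both $h_i$ oscillate by less than $\ee/3$ on the sphere of its span. Put $\lambda_i=h_i(b^1)$. Divide $\{1,\ldots,k\}$ into intervals $D_1<\cdots<D_m$ with $\supp b^l\subset D_l$. For $\bn\in\nn^m$, define $\bn'\in\nn^k$ by $n'_j=n_l$ for $j\in D_l$, and put
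\[
R_{\bn|l}=\sum_{j\in D_l}b^l_jS_{\bn'|j}:\ell_p^{n_l}\to X.
\]
This operator depends only on $\bn|l$. The map which sends $(v_l)_{l\le m}$ to $(b^l_jv_l)_{l\le m,\,j\in D_l}$ is an isometry of $G_\bn$ into $G_{\bn'}$, and following it by $\widehat S_{\bn'}$ gives $\widehat R_\bn$. If $\|v\|=1$, then $b=\sum_l\|v_l\|b^l$ has norm $1$, and \eqref{profile} applied to this $b$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
(i) Suppose that $I_p(X,K)>\omega^2$. Given $m$ and a small $\ee$, apply Proposition \ref{stable} to an array witnessing $I_p(X,K)>\omega k$, with $A_1=A_2$ the identity. Then $\lambda_1\ge1/K-\ee$. Dividing the new array by $\lambda_1+\ee$ shows that
\[
I_p\bigl(X,(\lambda_1+\ee)/(\lambda_1-\ee)\bigr)>\omega m.
\]
Hence $I_p(X,C)>\omega m$ for every $C>1$ and every $m$. Now use \eqref{strict}.

(ii) Suppose that $\|A_1\|,\|A_2\|\le1$ and $I_p(A_1+A_2,K)>\omega^2$. Apply Proposition \ref{stable} with $\ee=1/(8K)$. Then $\lambda_1+\lambda_2\ge1/K-2\ee$, so $\lambda_i-\ee\ge1/(4K)$ for some $i$. Thus $\max_iI_p(A_i,4K)>\omega m$ for all $m$. By \eqref{strict}, one of the $A_i$ is not in $\NP_p^2$.
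\end{proof}

\section{Direct sums for $\ell_1$ and $c_0$}

\begin{theorem}\label{max}
Let $p\in\{1,\infty\}$ and $\xi\ge1$, and let $A,B:X\to W$ be operators. If $I_p(A+B,K)>\omega^\xi$, then $I_p(A,8K)>\omega^\xi$ or $I_p(B,8K)>\omega^\xi$.
\end{theorem}

\begin{corollary}
Let $p\in\{1,\infty\}$. For every $\xi\ge1$, the class $\NP_p^\xi$ is a closed operator ideal. If $X\oplus Y$ is infinite dimensional, then $I_p(X\oplus Y)=\max\{I_p(X),I_p(Y)\}$.
\end{corollary}

For the last statement, note that the maximum is $\infty$ or $\omega^\xi$ with $\xi\ge1$, and that the identity of $X\oplus Y$ is the sum of two projections whose indices are at most $I_p(X)$ and $I_p(Y)$.

\begin{proof}[Proof of Theorem \ref{max}]
Let $(x_t)_{t\in T}$ be a $K$-$\ell_p$ tree for $A+B$ with $o(T)\ge\omega^\xi$.

\emph{The case $p=1$.} For each maximal $s$ and each $\sigma\in\{\pm1\}^{[s]}$, the Hahn--Banach theorem gives $f_{s,\sigma}\in B_{W^*}$ with $f_{s,\sigma}((A+B)x_t)=\sigma(t)/K$ for $t\le s$. Put $\ee=1/(12K)$, and let $\Sigma$ be a finite $\ee$-net of $[-\|A\|,\|A\|]\times[-\|B\|,\|B\|]$ in the maximum metric. Let $w_{s,\sigma}(t)\in\Sigma$ be within $\ee$ of $(f_{s,\sigma}(Ax_t),f_{s,\sigma}(Bx_t))$, and use a constant tag $\gamma$. Lemma \ref{signs} gives a pair $a$ with $\rho(\cH(\gamma;a))\ge\omega^\xi$.

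Write $a(\pm1)=(\alpha_\pm,\beta_\pm)$. Since $\cH(\gamma;a)$ has a non-empty member, $|\alpha_\pm+\beta_\pm\mp1/K|\le2\ee$. By symmetry, we may therefore assume that $\alpha_+-\alpha_-\ge1/K-2\ee$. Let $c\in\cH(\gamma;a)$, let $(b_t)_{t\in c}$ be scalars, and choose signs with $\delta(t)b_t=|b_t|$. The extensions of $\delta$ and $-\delta$ give $f,f'\in B_{W^*}$ such that
\[
\delta(t)(f-f')(Ax_t)\ge\alpha_+-\alpha_--2\ee\ge\frac{2}{3K}\qquad(t\in c).
\]
Hence $\|\sum_{t\in c}b_tAx_t\|\ge(3K)^{-1}\sum_{t\in c}|b_t|$. The vectors $x_{\max c}$, indexed by the non-empty $c\in\cH(\gamma;a)$, thus form a $3K$-$\ell_1$ tree for $A$ of order at least $\omega^\xi$.

\emph{The case $p=\infty$.} We use a finite form of Rosenthal's disjointification argument \cite{R1}. Put $\delta=1/(2K)$. By Corollary \ref{pigeon} and symmetry, we may assume that $\|Ax_t\|\ge\delta$ for all $t$. Choose $f_t\in B_{W^*}$ with $f_t(Ax_t)\ge\delta$. The upper $c_0$ estimate gives
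\begin{equation}\label{wuc}
\sum_{t\in c}|f(Ax_t)|\le\|A\|\quad\text{for every chain $c$ and every }f\in B_{W^*}.
\end{equation}
Write $\omega^\xi=\omega\eta$ and $\ee_u=\delta\theta_u/16$. By a selection of height $\omega$, we choose nodes $t_z\in T$, increasing with $z\in\widehat U_\eta$, and functionals $h_z\in B_{W^*}$. With $y_z=Ax_{t_z}$, we require for each $z=(u,j)$ that
\begin{enumerate}[(a)]
\item $h_z(y_z)\ge3\delta/8$,
\item $\sum_{v<u}\sum_{i\le d(v)}|h_z(y_{(v,i)})|\le\delta/16$,
\item $|h_{(v,i)}(y_z)|\le\ee_u$ whenever $v\le u$ and $(v,i)\ne z$.
\end{enumerate}

At step $u$, the available set contains arbitrarily long chains. Take a very long one. Discard each $t$ such that $|h_{(v,i)}(Ax_t)|>\ee_u$ for some $(v,i)$ with $v<u$. By \eqref{wuc}, the number of these is bounded independently of the chain. By the pigeonhole principle, pass to a long subchain in which any two nodes $t,t'$ satisfy
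\[
\sum_{v<u}\sum_{i\le d(v)}|(f_t-f_{t'})(y_{(v,i)})|\le\delta/8.
\]
Join distinct $t,t'$ by an edge if $|f_t(Ax_{t'})|>\ee_u$ or $|f_{t'}(Ax_t)|>\ee_u$. By \eqref{wuc}, this graph has average degree at most $2\|A\|/\ee_u$. If the chain was long enough, Tur\'an's theorem gives an independent set $t_0<t_1<\cdots<t_{d(u)}$. Then $t_{(u,j)}=t_j$ and $h_{(u,j)}=(f_{t_j}-f_{t_0})/2$ satisfy (a)--(c).

Let $(b_z)$ be supported on a chain of $\widehat U_\eta$, with $\max_z|b_z|=|b_{z_0}|=1$. By (a)--(c) and \eqref{weights},
\[
\Bigl|h_{z_0}\Bigl(\sum_zb_zy_z\Bigr)\Bigr|\ge\frac{3\delta}8-\frac\delta{16}-\frac\delta{16}=\frac1{8K}.
\]
So $(x_{t_z})$ is an $8K$-$\ell_\infty$ tree for $A$ of order $\omega\eta=\omega^\xi$.
\end{proof}

\section{Subspace and quotient estimates}

\begin{theorem}\label{three}
Let $1\le p\le\infty$ and $\alpha\ge1$, and let $Y$ be a closed subspace of $X$ with $I_p(X/Y)\le\omega^\alpha$. If $1\le K<C$ and $I_p(X,K)>\omega^\alpha\xi$, then $I_p(Y,C)>\omega\xi$. In particular, for every ordinal $\beta$,
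\[
I_p(Y)\le\omega^{1+\beta}\quad\text{implies}\quad I_p(X)\le\omega^{\alpha+\beta}.
\]
\end{theorem}

Under the same hypotheses, \cite[Theorem 8.1(i)]{C1} gives $I_p(Y,C)>\xi$. The case $\alpha=1$, $\beta=0$ is treated separately there. We follow that proof, but take arbitrarily many vectors from each layer instead of one. The lemma which does this will be used again in Section 8.

\begin{lemma}\label{small}
Let $(x_t)_{t\in T}\subset X$, let $|\cdot|$ be a seminorm on $X$, and let $\alpha\ge1$. Suppose that for each $\delta>0$ there is $\zeta<\omega^\alpha$ such that every subset of $T$ of order at least $\zeta$ has a $p$-vector $x$ with $|x|<\delta$. If $o(T)\ge\omega^\alpha\xi$ and $\ee>0$, there is a blocking $(y_z)_{z\in\widehat U_\xi}$ with $|y_{(u,j)}|<\ee\theta_u$ for all $(u,j)$.
\end{lemma}

\begin{proof}
Make a selection of height $\omega^\alpha$. At step $u$, let $\zeta$ correspond to $\delta=\ee\theta_u$. The available set has order $\omega^\alpha\ge\zeta d(u)$. A selection of height $\zeta$ inside it gives $d(u)$ successive chains, each having a $p$-vector of seminorm less than $\delta$. These vectors are the $y_{(u,j)}$, and $c_u$ is the union of the chains.
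\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Let $(x_t)_{t\in T}$ be a $K$-$\ell_p$ tree in $X$ of order at least $\omega^\alpha\xi$, and let $Q:X\to X/Y$ be the quotient map. Let $0<\delta\le1$. If every $p$-vector $x$ of $S\subset T$ has $\|Qx\|\ge\delta$, then $(Qx_t)_{t\in S}$ shows that $o(S)<I_p(X/Y,1/\delta)$. The latter ordinal is less than $\omega^\alpha$ by \eqref{strict}. So Lemma \ref{small} applies to $|x|=\|Qx\|$.

For the resulting blocking, choose $y'_{(u,j)}\in Y$ within $\ee\theta_u$ of $y_{(u,j)}$. By \eqref{weights}, the $p$-vectors of $(y'_z)$ have norms between $1/K-\ee$ and $1+\ee$. For small $\ee$, the vectors $(1+\ee)^{-1}y'_z$ form a $C$-$\ell_p$ tree in $Y$ of order $\omega\xi$. For the last statement, take $\xi=\omega^\beta$.
\end{proof}

\section{Direct sums for reflexive $\ell_p$}

In this section $1<p<\infty$. For $\alpha,\beta\ge1$, let $\Psi_p(\alpha,\beta)$ be the least $\gamma$ such that $I_p(X)\le\omega^\alpha$ and $I_p(Y)\le\omega^\beta$ imply $I_p(X\oplus Y)\le\omega^\gamma$.

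\begin{theorem}\label{example}
Let $a\ge1$ be an ordinal and let $n\in\nn$. There are Banach spaces $X_1,\ldots,X_n$, separable if $a$ is countable, such that for every non-empty $I\subset\{1,\ldots,n\}$,
\[
I_p\Bigl(\bigoplus_{i\in I}X_i\Bigr)\le\omega^{1+a|I|+1},
\]
with equality when $I=\{1,\ldots,n\}$.
\end{theorem}

For instance, a sum of $n$ spaces of index at most $\omega^3$ can have index $\omega^{n+2}$. By Theorem \ref{reduction}(ii), no increase is possible beyond $\omega^2$ when the summands have index at most $\omega^2$.

\begin{corollary}\label{dodos}
\begin{enumerate}[(i)]
\item If $3\le\alpha,\beta<\omega$, then $\alpha+\beta-2\le\Psi_p(\alpha,\beta)\le\alpha+\beta-1$.
\item Suppose that $\alpha$ or $\beta$ is infinite, and that neither has the form $\omega^\eta m$ with $\eta\ge1$ and $m\in\nn$. Then $\Psi_p(\alpha,\beta)=\min\{\alpha+\beta,\beta+\alpha\}$.
\item If $\alpha\ge3$ is not a power of $\omega$, then $\NP_p^\alpha$ is not closed under sums.
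\end{enumerate}
For countable ordinals, these statements remain true if only separable spaces are considered.
\end{corollary}

\begin{proof}
The upper bounds follow from Theorem \ref{three}, since either summand can serve as the subspace. Taking $n=m+m'$ in Theorem \ref{example} and grouping the summands, we get
\begin{equation}\label{lower}
\Psi_p(1+am+1,\,1+am'+1)\ge1+a(m+m')+1.
\end{equation}
The choice $a=1$ proves (i).

For (ii), suppose first that the Cantor normal forms of $\alpha$ and $\beta$ have different leading exponents, say with $\alpha<\beta$. The minimum is then $\beta$. The case $n=1$ of the theorem gives a space of index $\omega^{\beta'}$ for each infinite successor $\beta'\le\beta$, and these $\beta'$ have supremum $\beta$. Otherwise, $\alpha=\omega^\eta m+\alpha_0$ and $\beta=\omega^\eta m'+\beta_0$, where $\eta\ge1$ and $0<\alpha_0,\beta_0<\omega^\eta$. The minimum is then $\omega^\eta(m+m')+\min\{\alpha_0,\beta_0\}$. For $\delta<\min\{\alpha_0,\beta_0\}$, take $a=\omega^\eta+\delta$. Since $1+aj=\omega^\eta j+\delta$ for $j\in\nn$, \eqref{lower} gives $\Psi_p(\alpha,\beta)\ge\omega^\eta(m+m')+\delta+1$. Take the supremum over $\delta$.

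For (iii), it suffices to show that $\Psi_p(\alpha,\alpha)>\alpha$, since we can then add two coordinate projections. This follows from (i) and (ii) unless $\alpha=\omega^\eta m$ with $\eta\ge1$ and $m\ge2$. In that case, apply (ii) with both arguments equal to $\omega^\eta(m-1)+1$.
\end{proof}

We outline the construction. A branch of a tree of order $\kappa^n$, where $\kappa=\omega^a$, splits into blocks at $n$ nested levels. At each of the outer $n-1$ levels, the $i$th norm is normed by functionals whose coefficients avoid a set $Z_i$ of sizes. The sets $Z_i$ are disjoint, so $n-1$ levels cannot obstruct all $n$ norms, and together the norms recover $\ell_p$. Each norm alone is small on suitable sums of vectors from distinct blocks. The main work is to find such vectors in an arbitrary block tree of order $\kappa\omega$.

\subsection{The spaces}
Let $q$ be the conjugate exponent to $p$, and put $r=2p$ and $\kappa=\omega^a$. Identify $\Lambda=[0,\kappa^n)$ with $[0,\kappa)^n$ in the lexicographic order. We write $\mu[1],\ldots,\mu[n]$ for the \emph{digits} of $\mu\in\Lambda$, and $\mu|g$ for the sequence of its first $g$ digits. For $0\le h\le n-1$, a \emph{cell of depth $h$} is the set of all $\mu$ with a prescribed value of $\mu|h$. Cells are intervals of $\Lambda$.

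Let $k_1=2$ and $k_{j+1}=2^{k_j}$. For $1\le i\le n$, let
\[
Z_i=\bigcup_{j\equiv i\ (\mathrm{mod}\ n)}[1/k_{j+1},1/k_j).
\]
These are disjoint subsets of $(0,1)$. Let $W_i$ be the set of functions on $\Lambda$ of the form
\[
f(\mu)=f_1(\mu|1)f_2(\mu|2)\cdots f_n(\mu|n),
\]
where $f_g\ge0$, $\sum_{\eta<\kappa}f_g(\tau,\eta)^q\le1$ for each $\tau\in[0,\kappa)^{g-1}$, and none of $f_1,\ldots,f_{n-1}$ takes a value in $Z_i$. For $y\in c_{00}(\Lambda)$, put $|y|_i=\sup_{f\in W_i}\sum_\mu f(\mu)|y(\mu)|$.

\begin{lemma}\label{norms}
\begin{enumerate}[(i)]
\item $\|y\|_\infty\le|y|_i\le\|y\|_p\le|y|_1+\cdots+|y|_n$.
\item Let $j\equiv i\pmod n$ and $C_j=n(k_j^{nq}+1)$. If at most $k_{j+1}$ vectors $y_l$ are supported in distinct cells $Q_l$, then $|\sum_ly_l|_i\le C_j\max_l|y_l|_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $W_i$ contains the indicators of points and lies in the unit ball of $\ell_q(\Lambda)$. This gives the first two inequalities. For the third, choose $f\ge0$ with $\|f\|_q=1$ and $\sum f|y|=\|y\|_p$. Factor the probability $f^q$ into its conditional probabilities $f_1^q,\ldots,f_n^q$, taking these to be zero after a sequence of digits of probability zero. Define $f^{(i)}\in W_i$ by replacing with $0$ those values of $f_1,\ldots,f_{n-1}$ which lie in $Z_i$. For each $\mu$, some $Z_i$ contains none of the $n-1$ numbers $f_g(\mu|g)$, $g<n$. Hence $f\le\sum_if^{(i)}$.

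(ii) Fix $f\in W_i$ and a depth $h$, and consider those $l$ for which $Q_l$ has depth $h$. On $Q_l$ we have $f=b_lf'_l$. Here $b_l$ is the constant value of $f_1\cdots f_h$ on $Q_l$, and $f'_l\in W_i$ is obtained by replacing these $h$ factors by indicators. The cells are distinct, so $\sum_lb_l^q\le1$. If all $h$ factors of $b_l$ are at least $1/k_j$, then $b_l\ge k_j^{-n}$, and there are at most $k_j^{nq}$ such $l$. Otherwise one factor is less than $1/k_{j+1}$, since it avoids $Z_i$, and then $b_l<1/k_{j+1}$. Thus $\sum_lb_l\le k_j^{nq}+1$. Now sum over the $n$ depths.
\end{proof}

Let $V=U_{\kappa^n}$, and call $\nu(v)\in\Lambda$ the \emph{label} of $v\in V$. Labels strictly decrease along chains. Consider the finitely supported functions $x$ on $V$ with $x(v)\in\ell_p^{d(v)}$ for all $v$. For a chain $c\subset V$, put
\[
N_i(x,c)=\Bigl|\sum_{v\in c}\|x(v)\|_p\,e_{\nu(v)}\Bigr|_i.
\]
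Call subsets of $V$ \emph{incomparable} if no member of one is comparable with a member of another. In the manner of the James tree space \cite{J2}, let $X_i$ be the completion under the norm
\[
\|x\|_i=\sup\Bigl\{\Bigl(\sum_mN_i(x,c_m)^r\Bigr)^{1/r}:(c_m)\text{ is a finite collection of incomparable chains}\Bigr\}.
\]
For $D\subset V$, the restriction $x\mapsto Dx$ is a contraction. If $x$ is supported on a chain $c$, then $\|x\|_i=N_i(x,c)$. If incomparable sets $D_m$ cover the support of $x$, then a chain meets at most one of them, and so
\begin{equation}\label{additive}
\|x\|_i^r=\sum_m\|D_mx\|_i^r.
\end{equation}

The support of a vector in a direct sum of the $X_i$ is the union of the supports of its components. A collection $(x_t)_{t\in T}$ of finitely supported vectors is a \emph{block tree} if, for $s<t$, no node of $\supp x_t$ is less than or equal to a node of $\supp x_s$. This property passes to subsets of $T$, to blockings, and to components.

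\subsection{Sums along block trees}

\begin{proposition}\label{key}
Let $j\equiv i\pmod n$ and $k=k_{j+1}$. If $(x_t)_{t\in T}$ is a block tree in $B_{X_i}$ and $o(T)\ge\kappa k$, there are $t_1<\cdots<t_k$ with
\[
\|x_{t_1}+\cdots+x_{t_k}\|_i\le(C_j+2)k^{1/r}+1.
\]
\end{proposition}

\begin{proof}
Let $V_t$ and $V_t^-$ be the downward closures in $V$ of $\bigcup_{s\le t}\supp x_s$ and $\bigcup_{s<t}\supp x_s$. These sets are finite, and $\supp x_t\subset V_t\setminus V_t^-$. A \emph{branch} will mean a maximal chain of $V$. For a branch $b$, let $\nu_t(b)$ and $\nu_t^-(b)$ be the least labels on $b\cap V_t$ and $b\cap V_t^-$, when these sets are non-empty. If $s<t$ and $b$ meets $V_s$, then
\[
\nu_t(b)\le\nu_t^-(b)\le\nu_s(b).
\]
When $\nu_t(b)<\nu_t^-(b)$, let $Q_t(b)$ be the smallest cell containing both ordinals. As it is an interval, it contains the labels of all nodes of $b\cap\supp x_t$. We say that $t>s$ is \emph{bad for $(s,b)$} if $b$ meets $V_s$, $\nu_t(b)<\nu_t^-(b)$, and $\nu_s(b)\in Q_t(b)$. This depends on $b$ only through $b\cap V_t$.

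\emph{Step 1. Bad chains have small rank.} Fix $s$. Let $\cF_s$ be the family of chains $c\subset T_{>s}$ for which there is a branch $b$ such that every member of $c$ is bad for $(s,b)$. We claim that $\rho(\cF_s)<\kappa$. We may assume that $V_s\ne\varnothing$.

For $b$ meeting $V_s$ and $t\ge s$, let $\pi_b(t)$ be the Hessenberg sum of the digits $\nu_t(b)[g]$, taken over those $g\le n$ for which $\nu_t(b)$ and $\nu_s(b)$ have the same first $g-1$ digits. Then $\pi_b(t)<\kappa$. Let $s\le t<t'$. Since cells are intervals, each $g$ counted for $t'$ is counted for $t$, and satisfies $\nu_{t'}(b)[g]\le\nu_t(b)[g]$. Suppose also that $t'$ is bad for $(s,b)$, and let $g-1$ be the depth of $Q_{t'}(b)$. Then $g$ is counted for $t'$, and
\[
\nu_{t'}(b)[g]<\nu^-_{t'}(b)[g]\le\nu_t(b)[g].
\]
So $\pi_b(t')<\pi_b(t)$ in this case.

For non-empty $c\in\cF_s$, let $\pi(c)$ be the maximum of $\pi_b(\max c)$ over the branches $b$ which show that $c\in\cF_s$. Let $\pi(\varnothing)$ be the maximum of $\pi_b(s)$ over the branches meeting $V_s$. These are maxima of finite sets, because $\pi_b(t)$ depends only on $b\cap V_t$. By the previous paragraph, $\pi$ strictly decreases under end extension. Hence $\rho(\cF_s)\le\pi(\varnothing)<\kappa$.

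\emph{Step 2. Choice of the nodes.} Put $\ee=k^{-2r}$. By a selection of height $\kappa$, choose $c_1<\cdots<c_k$ in $T$ and probabilities $P_l$ on $c_l$ as follows, writing $s_l=\max c_l$. Let $c_1$ be a single node. For $l\ge2$, use Step 1 and Lemma \ref{ptak} in the available set to ensure that
\[
P_l\{t:t\text{ is bad for }(s_{l-1},b)\}\le\ee\quad\text{for every branch }b.
\]

Fix $l\ge2$. The set $V\setminus V_{s_l}$ is the union of the incomparable cones $\{v:v\ge w\}$, where $w$ runs over its minimal nodes. All branches which meet a given cone have the same intersection with $V_{s_l}$. For $t\in c_l$, let $B_t$ be the union of those cones such that $t$ is bad for $(s_{l-1},b)$ whenever $b$ meets the cone. Each cone lies in $B_t$ with $P_l$-probability at most $\ee$. So if $l'>l$ and $t'\in c_{l'}$, then \eqref{additive} gives
\[
\int\|B_tx_{t'}\|_i^r\,dP_l(t)\le\ee.
\]
Put $B_t=\varnothing$ for $t\in c_1$. Averaging with respect to $P_1\times\cdots\times P_k$, we find $t_l\in c_l$ such that
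\[
\sum_{l<l'}\|B_{t_l}x_{t_{l'}}\|_i\le k^2\ee^{1/r}=1.
\]
Let $x'_l$ be the restriction of $x_{t_l}$ to the complement of $B_{t_1}\cup\cdots\cup B_{t_{l-1}}$. Then $\|x'_l\|_i\le1$ and $\sum_l\|x_{t_l}-x'_l\|_i\le1$.

\emph{Step 3. The estimate.} Let $c$ be a chain of $V$ and let $b\supset c$ be a branch. Let $L$ be the set of $l$ for which $x'_l$ does not vanish on $c$, and let $L'$ be $L$ without its least and greatest members.

Let $l\in L'$. Since $L$ has a smaller member, $b$ meets $V_{s_{l-1}}$. Since $l\in L$, we have $\nu_{t_l}(b)<\nu^-_{t_l}(b)$. Since $L$ has a larger member, $b$ contains a node outside $V_{s_l}\cup B_{t_l}$, so $t_l$ is not bad for $(s_{l-1},b)$. It follows that the interval $Q_{t_l}(b)$ omits $\nu_{s_{l-1}}(b)$, and therefore lies entirely below it. On the other hand, if $l'\in L'$ and $l'<l$, then $Q_{t_{l'}}(b)$ contains $\nu_{t_{l'}}(b)\ge\nu_{s_{l-1}}(b)$. So the cells $Q_{t_l}(b)$, $l\in L'$, are distinct. Lemma \ref{norms}(ii) gives
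\[
N_i\Bigl(\sum_lx'_l,c\Bigr)^r\le(C_j+2)^r\max_lN_i(x'_l,c)^r\le(C_j+2)^r\sum_lN_i(x'_l,c)^r.
\]
Summing over a collection of incomparable chains, we obtain $\|\sum_lx'_l\|_i\le(C_j+2)k^{1/r}$. Together with Step 2, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Write $X_I=\bigoplus_{i\in I}X_i$. If $a$ is countable, then so is $V$, and the spaces are separable.

For $(v,j)\in\widehat U_{\kappa^n}$, let $e_{v,j}$ be the $j$th unit vector at the node $v$. By Lemma \ref{norms}(i), the vectors $(e_{v,j},\ldots,e_{v,j})$ form an $n$-$\ell_p$ tree in $X_1\oplus\cdots\oplus X_n$. Its order is $\omega\kappa^n=\omega^{1+an}$. The index is $\infty$ or a power of $\omega$, so it is at least $\omega^{1+an+1}$.

For the upper estimate, we first show by induction on $m=|I|$ that, for every $K$, no block tree in $X_I$ of order at least $\kappa^m\omega$ is a $K$-$\ell_p$ tree. For $m=0$ the space is zero, and this is clear. Let $m\ge1$, suppose that such a tree exists, and fix $i\in I$. Since $k_{j+1}=2^{k_j}$ and $r>p$,
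\[
k_{j+1}^{-1/p}\bigl((C_j+2)k_{j+1}^{1/r}+1\bigr)\longrightarrow0\qquad(j\to\infty).
\]
By Proposition \ref{key}, the norm of the $i$th component is therefore a seminorm satisfying the hypothesis of Lemma \ref{small}, with $\omega^\alpha=\kappa\omega$. Write the limit ordinal $\kappa^{m-1}\omega$ as $\omega\xi$, so that $\kappa^m\omega=(\kappa\omega)\xi$. The lemma gives a blocking of order $\kappa^{m-1}\omega$ in which the norms of the $i$th components add up to less than $1/(2K)$ along every chain. Deleting these components leaves a block tree in $X_{I\setminus\{i\}}$ which is a $2K$-$\ell_p$ tree. This contradicts the inductive hypothesis.

Finally, suppose that $X_I$ has an arbitrary $K$-$\ell_p$ tree of order at least $\omega\kappa^m\omega$. By a selection of height $\omega$, we choose $p$-vectors $y_u$ and finitely supported vectors $x_u$, for $u\in U_{\kappa^m\omega}$. At step $u$, we require $y_u$ to vanish on the downward closure of $\bigcup_{u'<u}\supp x_{u'}$. This imposes finitely many linear conditions, so any long enough chain of the available set has such a $p$-vector. Let $x_u$ be a restriction of $y_u$ to a finite set, with $\|x_u-y_u\|\le\theta_u/(2K)$. Then $(x_u/2)$ is both a block tree and a $4K$-$\ell_p$ tree of order $\kappa^m\omega$, which we have excluded. Hence $I_p(X_I)\le\omega\kappa^m\omega=\omega^{1+am+1}$.
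\end{proof}

\begin{thebibliography}{99}

\bibitem{AMT} S. A. Argyros, S. Mercourakis, A. Tsarpalias, \emph{Convex unconditionality and summability of weakly null sequences}, Israel J. Math. 107 (1998).

\bibitem{BCFW} K. Beanland, R. Causey, D. Freeman, B. Wallis, \emph{Classes of operators determined by ordinal indices}, J. Funct. Anal. 271 (2016); arXiv:1507.06285.

\bibitem{Bo} J. Bourgain, \emph{On convergent sequences of continuous functions}, Bull. Soc. Math. Belg. S\'er. B 32 (1980).

\bibitem{C1} R. M. Causey, \emph{Proximity to $\ell_p$ and $c_0$ in Banach spaces}, J. Funct. Anal. 269 (2015); arXiv:1502.05753. Numbering refers to the arXiv version.

\bibitem{C2} R. M. Causey, \emph{$Sz(\cdot)\le\omega^\xi$ is rarely a three space property}, arXiv:1912.13429.

\bibitem{D} P. Dodos, \emph{Banach spaces and descriptive set theory: selected topics}, Lecture Notes in Math. 1993, Springer, 2010.

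\bibitem{J1} R. C. James, \emph{Uniformly non-square Banach spaces}, Ann. of Math. 80 (1964).

\bibitem{J2} R. C. James, \emph{A separable somewhat reflexive Banach space with nonseparable dual}, Bull. Amer. Math. Soc. 80 (1974).

\bibitem{JO} R. Judd, E. Odell, \emph{Concerning the Bourgain $\ell_1$ index of a Banach space}, Israel J. Math. 108 (1998); arXiv:math/9606209.

\bibitem{KL} D. Kerr, H. Li, \emph{Independence in topological and $C^*$-dynamics}, Math. Ann. 338 (2007); arXiv:math/0603585.

\bibitem{K} J.-L. Krivine, \emph{Sous-espaces de dimension finie des espaces de Banach r\'eticul\'es}, Ann. of Math. 104 (1976).

\bibitem{ORS} E. Odell, H. P. Rosenthal, Th. Schlumprecht, \emph{On weakly null FDD's in Banach spaces}, Israel J. Math. 84 (1993); arXiv:math/9207207.

\bibitem{OS} E. Odell, Th. Schlumprecht, \emph{The distortion problem}, Acta Math. 173 (1994).

\bibitem{OT} E. Odell, R. Teixeira, \emph{On $\mathcal{S}_1$-strictly singular operators}, Proc. Amer. Math. Soc. 143 (2015).

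\bibitem{P} V. Pt\'ak, \emph{A combinatorial lemma on the existence of convex means and its application to weak compactness}, Proc. Sympos. Pure Math. 7, Amer. Math. Soc., 1963.

\bibitem{R1} H. P. Rosenthal, \emph{On relatively disjoint families of measures, with some applications to Banach space theory}, Studia Math. 37 (1970).

\bibitem{R2} H. P. Rosenthal, \emph{A characterization of Banach spaces containing $\ell^1$}, Proc. Nat. Acad. Sci. U.S.A. 71 (1974).

\end{thebibliography}

\end{document}
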